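# The integral cohomology of the resultant = 1 hypersurface in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farb and Wolfson computed the $\mathbb Q_\ell$-cohomology of the variety $\mathcal R_n$ of pairs of monic degree $n$ polynomials with resultant $1$, in all but finitely many characteristics $p\nmid n$. We compute its $\mathbb Z_\ell$-cohomology over every field, including when $p\mid n$, together with the full action of $\mu_n$ and the Galois group. We also compute $H^*(\mathcal R_n(\mathbb C),\mathbb Z)$. The answer is a sum over partitions of $n$.

## 1. Introduction

For a pair $(\phi,\psi)$ of monic polynomials of degree $n\ge1$, put $g=\psi$ and $f=\phi-\psi$. The resultant is
$$N(f,g)=\prod_{g(\rho)=0}f(\rho).$$
(The other sign convention is absorbed by $f\mapsto -f$.) Define schemes over $\mathbb Z$ by $\mathcal R_n=\{N=1\}$ and $\mathcal M_n=\{N\ne0\}$. The second is the space of based rational functions $f/g$ of degree $n$. The group $\mu_n$ acts on $\mathcal R_n$ by scaling $f$.

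### Previous results

Segal and Selby [SS] computed $H^*(\mathcal R_n(\mathbb C),\mathbb C)$ with its $\mu_n$-action. Brogan [B] treated the equivalent problem for the Milnor fibre of the Hankel determinant.

Farb and Wolfson [FW, Theorem 1.1] proved the following for all but a finite, unspecified set of characteristics $p\nmid n$. The $\mathbb Q_\ell$-cohomology of $\mathcal R_{n,\overline{\mathbb F}_q}$ lies in the degrees $2(n-m)$ with $n=dm$. In that degree it has rank $\varphi(d)$, and Frobenius acts as $q^{n-m}$ times the permutation of $(\mathbb Z/d)^\times$ given by $q$. In the appendix to [FW], Cazanave counted $\mathcal R_n(\mathbb F_q)$ for all $q$.

Integrally, Segal's stability theorem [S] determines the homology of $\mathcal R_n(\mathbb C)$ in degrees below $n$. The homology of $\mathcal M_n(\mathbb C)$ with constant coefficients is given in [CCMM]. I know of no computation of the integral cohomology of $\mathcal R_n$ for general $n$, even over $\mathbb C$.

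### New results

Let $\Phi_d$ be the $d$-th cyclotomic polynomial. Let $O_d=\mathbb Z[\zeta_d]$, and let $\mathfrak D_d=(\Phi_d'(\zeta_d))$ be its different.

Let $k$ be a field of characteristic $p\geq0$ with absolute Galois group $G_k$, and let $\ell\ne p$ be a prime. Suppose $d\mid n$ and $p\nmid d$; the second condition is vacuous if $p=0$. View $O_d$ as the quotient of the group ring $\mathbb Z[\mu_d(\bar k)]$ by $\Phi_d$ of a generator. Then $G_k$ acts on $O_d$ by ring automorphisms, and $\xi\in\mu_n(\bar k)$ acts as multiplication by $\xi^{n/d}$. Put
$$V(d,m)=\mathfrak D_d^{\,m-1}\otimes\mathbb Z_\ell(m-n).$$

For a partition $\lambda$ of $n$, write $d_1<\dots<d_s$ for its distinct parts, $m_1,\dots,m_s$ for their multiplicities, and $r=\sum m_j$. Let $\mathcal P_\ell(n)$ be the set of partitions with $s\ge2$ in which every $d_j/d_1$ is a power of $\ell$. For these, $d_1\mid n$. Put
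$$b_i(\lambda)=\binom{s-2}{\,i-1-2(n-r)\,},$$
which is zero unless the lower entry lies in $[0,s-2]$.

**Theorem 1.** *Let $n\ge1$ and $i\ge0$.*

*(a) For every field $k$ and every prime $\ell\neq p$, there is an isomorphism of $\mu_n(\bar k)\rtimes G_k$-modules*
$$H^i_{\text{ét}}(\mathcal R_{n,\bar k},\mathbb Z_\ell)\cong\bigoplus_{\substack{dm=n,\ p\nmid d\\ i=2(n-m)}}V(d,m)\ \oplus\bigoplus_{\substack{\lambda\in\mathcal P_\ell(n)\\ p\nmid d_1}}\big(V(d_1,m_1)/\ell\big)^{\oplus b_i(\lambda)}.$$

*(b) There is an isomorphism of $\mu_n$-modules*
$$H^i(\mathcal R_n(\mathbb C),\mathbb Z)\cong\bigoplus_{\substack{dm=n\\ i=2(n-m)}}O_d\ \oplus\bigoplus_{\ell\text{ prime}}\ \bigoplus_{\lambda\in\mathcal P_\ell(n)}(O_{d_1}/\ell)^{\oplus b_i(\lambda)}.$$

For example, the nonzero groups $H^i(\mathcal R_6(\mathbb C),\mathbb Z)$ are:

| $i$ | 0 | 3 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|
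| $H^i$ | $\mathbb Z$ | $\mathbb Z/2$ | $\mathbb Z/6$ | $\mathbb Z$ | $\mathbb Z/2$ | $\mathbb Z^2$ | $\mathbb Z/10$ | $\mathbb Z^2$ |

**Corollary 2.**

1. *The Farb–Wolfson theorem holds for every $p\nmid n$. For $p\mid n$ the $\mathbb Q_\ell$-cohomology is still pure, and is obtained by deleting the terms with $p\mid d$.*
2. *The torsion of $H^*_{\text{ét}}(\mathcal R_{n,\bar k},\mathbb Z_\ell)$ is killed by $\ell$. It is nonzero if and only if $\ell<n$.*
3. *Theorem 1 also holds, in every characteristic, for the space $X_n\subset\mathcal R_n$ of strongly centred monopoles, defined by the vanishing of the $z^{n-1}$-coefficient of $g$.*

The fibre $\{N=c\}$, for $c\in k^\times$, is the twist of $\mathcal R_n$ by the $\mu_n$-torsor of $n$-th roots of $c$. So Theorem 1 determines its cohomology too.

The proof also computes the cohomology of $\mathcal M_n(\mathbb C)$ with arbitrary local coefficients. Recall that $N$ identifies its fundamental group with $\mathbb Z$.

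**Theorem 3.** *Let $W$ be a $\mathbb Z[t^{\pm1}]$-module, viewed as a local system on $\mathcal M_n(\mathbb C)$ through $N$. Then*
$$H^i(\mathcal M_n(\mathbb C),W)\cong\bigoplus_{\lambda\vdash n}H^{i-2(n-r)}\,\mathrm{Kos}\big(\Phi_{d_1}(t),\dots,\Phi_{d_s}(t);W\big),$$
*where the Koszul cochain complex lies in degrees $0,\dots,s$.*

### Method

We use Cazanave's addition law for rational functions [Caz], with a change of signs. Its multiplication maps are open immersions, so its bar complex is a Čech complex. This makes the cohomology of the $\mathcal M_n$ Koszul dual to a small algebra, which we identify as a quotient of the $t$-divided power algebra. That quotient is a complete intersection, and a Tate resolution finishes the computation.

The stratification by compositions used below appears in Cazanave's appendix and in [B]. Quantum divided powers were used for the Milnor fibre of the *discriminant* by Markaryan and by Callegaro; see [Cal]. We freely use the standard base change, purity, duality, Künneth and comparison theorems of étale cohomology.

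## 2. The monoid of rational functions

Over any ring, a point $(f,g)$ of $\mathcal M_n$ extends uniquely to a matrix
$$P=\begin{pmatrix}g&v\\ f&u\end{pmatrix},\qquad \det P=(-1)^n,\qquad \deg f,\ \deg u,\ \deg v<n .$$
Indeed, $v$ is determined modulo $g$, and it determines $u$. Matrix multiplication therefore gives associative maps $\mathcal M_a\times\mathcal M_b\to\mathcal M_{a+b}$.

Expand $f/g=\sum_{i\ge1}h_iz^{-i}$. Put $\Delta_a=\det(h_{i+j-1})_{1\le i,j\le a}$ and $U_a=\{\Delta_a\ne0\}\subset\mathcal M_n$. Let $S_n\cong\mathbb A^n\times\mathbb G_m$ be the closed subscheme where $f$ is a constant $c$. It has codimension $n-1$, and $N=c^n$ on it. For a composition $\mathbf n=(n_1,\dots,n_r)$ of $n$ into positive parts, put $\mathcal M_{\mathbf n}=\prod\mathcal M_{n_i}$.

**Lemma 4.**

1. *$N(P_1P_2)=N(P_1)N(P_2)$.*
2. *Multiplication maps $\mathcal M_{\mathbf n}$ isomorphically onto $\bigcap U_a$, where $a$ runs over the partial sums of $\mathbf n$ with $0<a<n$.*
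3. *The points lying in these $U_a$, and in no other $U_a$ with $0<a<n$, form the image of $S_{n_1}\times\dots\times S_{n_r}$.*

*Proof.* If $P=P_1P_2$, with degrees $n=a+b$, then
$$g=g_1g_2+v_1f_2,\qquad g_1f-f_1g=(-1)^af_2. \tag{2.1}$$

(1) Write $N_g(h)=\prod_{g(\rho)=0}h(\rho)$. The polynomials $g$ and $g_1g_2$ are monic of the same degree and congruent modulo $f_2$, so $N_g(f_2)=N_{g_1}(f_2)N(P_2)$. The second equation of (2.1) now gives
$$N_g(g_1)N(P)=(-1)^{an}N_{g_1}(f_2)N(P_2).$$
The first gives
$$N_g(g_1)=(-1)^{an}N_{g_1}(g)=(-1)^{an}N_{g_1}(v_1)N_{g_1}(f_2).$$
Since $v_1f_1\equiv(-1)^{a+1}\pmod{g_1}$, we have $N_{g_1}(v_1)=N(P_1)^{-1}$. Finally, cancel $N_{g_1}(f_2)$, which is a nonzero function on the integral scheme $\mathcal M_a\times\mathcal M_b$.

(2) The Hankel matrix defining $\Delta_a$ sends a polynomial $g'$ of degree $<a$ to the coefficients of $z^{-1},\dots,z^{-a}$ in $g'f/g$. Over a field, a kernel vector for $a=n$ satisfies $g\mid g'f$, hence is zero. So $\Delta_n$ is a unit on $\mathcal M_n$.

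By (2.1), $f/g-f_1/g_1=O(z^{-2a-1})$. Hence
$$\Delta_i(P_1P_2)=\Delta_i(P_1)\quad\text{for } i\le a. \tag{2.2}$$
In particular $P_1P_2\in U_a$.

Conversely, let $P$ be a point of $U_a$ over any ring. There is a unique pair of polynomials $(f_1,g_1)$, with $g_1$ monic of degree $a$, such that $g_1f/g-f_1=O(z^{-a-1})$. It has $\deg f_1<a$. The pair is coprime over every residue field, since cancelling a common factor would give a kernel vector. It thus defines $P_1\in\mathcal M_a$, which by (2.1) is the only possible left factor of $P$.

The first column $(g_2,f_2)$ of $P_1^{-1}P$ is unimodular and satisfies (2.1). Therefore $\deg f_2<b$ and $g_2$ is monic of degree $b$, so this column defines $P_2\in\mathcal M_b$. Now $P_1P_2=P$, because the first columns agree. This proves the case $r=2$. The general case follows by splitting off the last factor and using (2.2).

(3) Over a field, if $\deg f=n-a$, then $h_1=\dots=h_{a-1}=0\ne h_a$. So $\Delta_1=\dots=\Delta_{a-1}=0\neq\Delta_a$. This proves the case $r=1$. In general, by (2), a product $P_1\cdots P_r$ lies in a further $U_a$ exactly when some $P_i$ factors further. ∎

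## 3. The universal Kummer sheaf

We work in two settings at once.

**Betti setting.** Varieties are complex and carry the classical topology. Put $\Lambda=\mathbb Z$, $\mathbb T=\pi_1(\mathbb C^\times)$ and $R=\mathbb Z[\mathbb T]$. Let $\mathcal L=\exp_!\mathbb Z$ on $\mathbb G_m$. Tate twists and Galois actions are to be ignored.

**Étale setting.** Cohomology is taken over $\bar k$. Fix $\nu\ge1$ divisible by neither $\ell$ nor $p$. Put
$$\Lambda=\mathbb Z_\ell,\qquad \mathbb T=\varprojlim_j\mu_{\nu\ell^j}(\bar k),\qquad R_j=(\mathbb Z/\ell^j)[\mu_{\nu\ell^j}],\qquad R=\varprojlim R_j=\mathbb Z_\ell[[\mathbb T]].$$
Let $\mathcal L$ be the system of sheaves $\mathcal L_j=[\nu\ell^j]_*\mathbb Z/\ell^j$, where $[a]$ denotes the $a$-th power map of $\mathbb G_m$. The group $G_k$ acts on $R$, and acts semilinearly on cohomology.

In both settings $R$ is regular of dimension two, and $\mathcal L$ is locally free of rank one over $R$. Adding logarithms, or multiplying roots, gives an associative isomorphism $\mathcal L\boxtimes_R\mathcal L\cong\mathrm{mult}^*\mathcal L$. We also write $\mathcal L$ for its pullback along $N$.

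Let $t$ be a (topological) generator of $\mathbb T$. We use three elementary facts.

* Each $t^a-1$, for $a\ge1$, is a non-zero-divisor, and $R/(t^a-1)=\Lambda[\mathbb T/\mathbb T^a]$. By Möbius inversion, the ideal $I_d=(\Phi_d(t))$ is independent of $t$, and so is Galois stable.
* Let $\kappa$ be the residue field of a maximal ideal. It is finite. If $\ell'$ is its characteristic and $h$ is the order of $t$ in $\kappa^\times$, then $\Phi_e(t)=0$ in $\kappa$ exactly for $e=h,h\ell',h\ell'^2,\dots$.
* In the étale setting, decomposing $\mathbb Z_\ell[\mu_\nu]$ gives a Galois stable decomposition $R=\prod_{h\mid\nu}R^{(h)}$. The element $t$ has order $h$ in every such residue field of $R^{(h)}$.

**Lemma 5.** *Let $Y$ be a variety with a $\mathbb G_m$-action and a map $N:Y\to\mathbb G_m$ satisfying $N(cy)=c^nN(y)$. Put $F=N^{-1}(1)$. In the étale setting, let $\nu$ be $n$ with all factors $\ell$ and $p$ removed. Then*
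$$H^i(F,\Lambda)\cong H^{i+1}(Y,\mathcal L)(1),$$
*compatibly with the Galois action and with monodromy.*

*Proof.* Pulling $Y$ back along $[n]$ gives $\mathbb G_m\times F$. The map $[n]$ is a Galois cover with group $\mu_n(\bar k)$, composed with a universal homeomorphism. So $R^iN_*\Lambda$ is a local system with stalk $H=H^i(F,\Lambda)$ at $1$. Its monodromy is the action of $\mu_n(\bar k)$, and factors through $\mathbb T$.

The cohomology of $\mathbb G_m$ with coefficients in the tame local system $R^iN_*\Lambda\otimes\mathcal L$ is computed by $t-1$ acting diagonally on $H\otimes R$. This map is injective with cokernel $H$. So the cohomology is $H(-1)$, in degree one. Now apply the projection formula and the Leray spectral sequence. ∎

Replacing monodromy by its inverse does not affect Theorem 1, because $\zeta_d\mapsto\zeta_d^{-1}$ preserves $\mathfrak D_d$ and commutes with $G_k$.

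**Lemma 6.** *The groups $H^i(\mathcal M_{n,\bar k},\mathcal L_j)$ are the geometric stalks of a locally constant sheaf of $R_j$-modules on $\operatorname{Spec}\mathbb Z[1/\nu\ell]$.*

*Proof.* By Lemma 4, $\mathcal M_n$ has a stratification by schemes $\mathbb A^n\times\mathbb G_m^r$ on which $N=\prod c_i^{n_i}$. On such a stratum, $\mathcal L_j$ is the direct image of the constant sheaf on
$$\mathbb A^n\times\Big\{w^{\nu\ell^j}=\prod c_i^{n_i}\Big\}\cong\mathbb A^n\times\mathbb G_m^r\times\mu_e,\qquad e=\gcd(\nu\ell^j,n_1,\dots,n_r).$$
So $R\pi_!\mathcal L_j$ has locally constant cohomology sheaves, where $\pi:\mathcal M_n\to\operatorname{Spec}\mathbb Z[1/\nu\ell]$ is the structure map. Since $\pi$ is smooth and $\mathcal L_j$ is self-dual over $\mathbb Z/\ell^j$, Poincaré duality shows that each $R^i\pi_*\mathcal L_j$ is locally constant and commutes with base change. ∎

In Sections 4–6 we take $k=\mathbb Q$ in the étale setting, with $\nu$ any positive integer prime to $\ell$.

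## 4. Bar duality

For a variety $Y$ over $\mathbb G_m$, we need a functorial complex $C(Y)$ of flat $R$-modules computing $R\Gamma(Y,\mathcal L)$.

In the Betti setting, take singular cochains with local coefficients. In the étale setting, take global sections of the cosimplicial Godement resolution of $\mathcal L_j$, formed with all $\bar k$-points, and pass to the limit over $j$. Godement cochains are exact in the sheaf, so they form a compatible system of flat $R_j$-modules. The limit is therefore flat over the complete noetherian ring $R$. The Galois group acts on $C(Y)$ itself.

Map a product $Y\times Y'$ to $\mathbb G_m$ by multiplying the two maps. The Alexander–Whitney formula gives strictly associative cross products
$$C(Y)\otimes_RC(Y')\to C(Y\times Y').$$
They are quasi-isomorphisms by the Künneth theorem. In the étale setting, apply it over $R_j$ and use Nakayama's lemma.

Define a dg algebra $E=\bigoplus_{n\ge0}E_n$, with an extra grading by *weight* $n$, by
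$$E_0=R,\qquad E_n=\bigoplus_{\mathbf n=(n_1,\dots,n_r)}C(\mathcal M_{\mathbf n})[-r].$$
The differential is $\delta+(-1)^rd_C$. Here $\delta=\sum_i(-1)^i\mathrm{mult}_i^*$, where $\mathrm{mult}_i$ multiplies the $i$-th and $(i+1)$-st factors. This makes sense by Lemma 4(1). The product of a cochain $\omega$ of degree $q$ with a cochain $\omega'$ on $r'$ factors is $(-1)^{qr'}\omega\times\omega'$.

By Lemma 4, $E_n[1]$ is the augmented Čech complex of the open sets $U_1,\dots,U_{n-1}\subset\mathcal M_n$, whose union is the complement of $S_n$. Purity gives
$$H^i(E_n)=H^{i-1}_{S_n}(\mathcal M_n,\mathcal L)=H^{i+1-2n}(S_n,\mathcal L)(1-n).$$
The cohomology of $S_n$ is computed by $t^n-1$ acting on the stalk $R$ at $c=1$. It is $(R/(t^n-1))(-1)$, in degree one. So $E_n$ has cohomology only in degree $2n$, and
$$A_n:=H^{2n}(E_n)(n)=R/(t^n-1)\cdot x_n,$$
where the generator $x_n$ is Galois invariant. With $A_0=R$, we obtain a graded $R$-algebra $A=\bigoplus A_n$.

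**Proposition 7.** *In the derived category of $R$-modules,*
$$C(\mathcal M_n)\simeq(R\otimes^{\mathbf L}_AR)_n(-n)[-2n],$$
*where the subscript denotes weight. The induced isomorphism on cohomology is Galois equivariant.*

*Proof.* Since $E$ is flat over a ring of finite global dimension, its reduced bar complex computes $R\otimes_E^{\mathbf L}R$. Filter the weight $n$ part by the total number $r$ of factors $\mathcal M_{n_i}$. This filtration is finite.

In the associated graded complex $\delta$ disappears, and there is one summand for each composition $\mathbf n$. That summand is the total complex of an $(r-1)$-dimensional cube. The vertices are the ways of placing bars between the factors, and the edges are cross products. All edges are quasi-isomorphisms, so the summand is acyclic when $r\ge2$. Hence the projection onto the term with $r=1$, which is $C(\mathcal M_n)$, is a quasi-isomorphism.

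Next, the maps
$$E\longleftarrow\bigoplus_n\tau_{\le2n}E_n\longrightarrow\bigoplus_nA_n(-n)[-2n]$$
are quasi-isomorphisms of augmented dg algebras. They therefore identify the derived tensor products. All the maps used commute with the Galois action. ∎

## 5. The algebra $A$

Write $\binom na_t$ for the Gaussian binomial coefficient. We use the standard formula
$$\binom nb_t=\sum_{B\subset\{1,\dots,n\},\ |B|=b}t^{\,\sum_{j\in B}j-b(b+1)/2}. \tag{5.1}$$
We also use two cases of the $q$-Lucas theorem. If $\zeta$ is a primitive $d$-th root of unity, then
$$\binom na_\zeta=\binom{\lfloor n/d\rfloor}{a/d}\ \text{ if } d\mid a,\qquad \binom na_\zeta=0\ \text{ if } d\mid n \text{ and } d\nmid a. \tag{5.2}$$

**Proposition 8.** *After changing the signs of some of the $x_n$, we have $x_ax_b=\binom{a+b}a_tx_{a+b}$.*

*Proof.* Put $n=a+b$. It suffices to prove the formula up to a sign depending only on $(a,b)$. Indeed, we can then choose signs so that $x_1^n=n!\,x_n$ modulo $t-1$, and associativity forces all the remaining signs to be $+$.

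*Step 1: the product is a boundary map.* Let $Z$ be the complement in $\mathcal M_n$ of all $U_{a'}$ with $a'\ne a$ and $0<a'<n$. By Lemma 4,
$$Z=S_n\sqcup Z^\circ,\qquad Z^\circ=S_a\times S_b.$$
The product $E_a\otimes E_b\to E_n$ lands in the subcomplex of compositions having $a$ as a partial sum. Up to shifts, this subcomplex computes $R\Gamma_{Z^\circ}(U_a,\mathcal L)$, and the quotient computes $R\Gamma_Z(\mathcal M_n,\mathcal L)$. Therefore $x_ax_b=\pm\partial(x_a\times x_b)$, where
$$\partial:H^{2n-2}_{Z^\circ}(U_a,\mathcal L)\to H^{2n-1}_{S_n}(\mathcal M_n,\mathcal L)$$
is the connecting map.

An element of $R/(t^n-1)$ is determined by its values at the characters $\chi$ of $\mathbb T/\mathbb T^n$. So we may replace $\mathcal L$ by the corresponding rank one local system $\mathcal L_\chi$. By the comparison theorem, and after choosing $\overline{\mathbb Q}_\ell\cong\mathbb C$, we may work in the classical topology with complex coefficients. Poincaré duality identifies $\partial$ with the Borel–Moore boundary map
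$$H^2(Z^\circ,\mathcal L_\chi)=H^{BM}_{2n+2}(Z^\circ,\mathcal L_\chi)\longrightarrow H^{BM}_{2n+1}(S_n,\mathcal L_\chi)=H^1(S_n,\mathcal L_\chi).$$

Let $d\mid n$ be the order of $\chi$. If $d\nmid a$, then $x_a$ maps to zero, in agreement with (5.2). So assume that $d$ divides $a$ and $b$, and regard $\chi$ as a faithful character of $\mu_d$.

A continuous $d$-th root $\rho$ of $N$ defines a flat section $\langle\rho\rangle$ of $\mathcal L_\chi$, with $\langle\theta\rho\rangle=\chi(\theta)\langle\rho\rangle$ for $\theta\in\mu_d$. Write $[c]$ for the class of $\frac{1}{2\pi i}\,\mathrm d\log c$. Then $x_n$ becomes $[c]\langle c^{n/d}\rangle$. Up to sign, $x_a\times x_b$ becomes
$$\xi=[c_1][c_2]\,\langle c_1^{a/d}c_2^{b/d}\rangle .$$

*Step 2: the branches of $Z$ along $S_n$.* Matrix multiplication shows that on $Z^\circ$,
$$f=c_1g_2,\qquad g=g_1g_2+y,\qquad y=(-1)^{a+1}c_2/c_1 .$$
So a point of $Z^\circ$ consists of $g$, a scalar $y\ne0$, a monic degree $b$ divisor $g_2$ of $g-y$, and a scalar $c_1\ne0$.

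As the point approaches $S_n$, the roots of $f$ tend to infinity. So does $y$, which is the value of $g$ at these roots. Hence $1/y$ extends continuously to $Z$ by zero.

Let $g$ range over a bounded open ball $\Omega\subset\mathbb C^n$, and let $D=\{|\varepsilon|<\varepsilon_0\}$ be a small disc. The polynomial equation $\varepsilon^ng(w/\varepsilon)=1$ has $n$ distinct nonzero holomorphic solutions $w_1,\dots,w_n$ on $\Omega\times D$, with $w_j=e^{-2\pi ij/n}$ at $\varepsilon=0$. For each $b$-element subset $B\subset\{1,\dots,n\}$, define
$$\psi_B:\Omega\times\mathbb C^\times\times D\to Z,\qquad (g,c,\varepsilon)\mapsto\Big(c\prod_{j\in B}(1-\varepsilon z/w_j),\ g\Big).$$
At $\varepsilon=0$ this is the point $(c,g)$ of $S_n$. For $\varepsilon\ne0$ it is a point of $Z^\circ$, with
$$y=\varepsilon^{-n},\qquad c_1=c(-\varepsilon)^b\prod_{j\in B}w_j^{-1},\qquad c_2=(-1)^{a+1}c_1\varepsilon^{-n}. \tag{5.3}$$

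The map $\psi=\coprod_B\psi_B$ has as its image the open set
$$Z'=\{g\in\Omega,\ |1/y|<\varepsilon_0^n\}\subset Z.$$
It is proper over $Z'$, because $(g,c,\varepsilon^n)=(g,f(0),1/y)$. Over $Z'\cap Z^\circ$ it is an $n$-sheeted covering, since a choice of $\varepsilon$ determines $B$ and $c$.

Restricting to $Z'$ does not change $H^1(S_n,\mathcal L_\chi)$, and boundary maps commute with open restriction and proper pushforward. Thus $n\,\partial\xi$ is the sum over $B$ of the residues of $\psi_B^*\xi$ along $\varepsilon=0$.

*Step 3: the residues.* By (5.3),
$$\psi_B^*([c_1][c_2])=([c]+b[\varepsilon])([c]-a[\varepsilon])=n[\varepsilon][c].$$
Also by (5.3), the function $c_1^{a/d}c_2^{b/d}$ extends across $\varepsilon=0$ with value $\theta_Bc^{n/d}$. Putting $\eta=e^{2\pi i/d}$, we have
$$\theta_B=(-1)^{b(b+1)/d}\prod_{j\in B}\eta^j=\eta^{\,\sum_{j\in B}j-b(b+1)/2}.$$
So (5.1) and (5.2) give
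$$\partial\xi=\pm\sum_B\chi(\theta_B)\,x_n=\pm\binom nb_{\chi(\eta)}x_n=\pm\binom na_{\chi(t)}x_n.$$
The signs come from orientation conventions and do not depend on $\chi$. ∎

Let $\Gamma=\bigoplus_{n\ge0}Rx_n$ be the $t$-divided power algebra. It is free over $R$ and has the multiplication rule of Proposition 8. Since $(t-1)x_1x_{n-1}=(t^n-1)x_n$, the element $(t-1)x_1$ is a non-zero-divisor in $\Gamma$, and
$$A=\Gamma/\big((t-1)x_1\big).$$

## 6. An equivariant resolution

For the residue field $\kappa$ of a maximal ideal of $R$, let $e_\kappa(d)$ be the largest $e\le d$ with $\Phi_e(t)=0$ in $\kappa$. Put $e_\kappa(d)=1$ if there is none. Recall that the $e$ with $\Phi_e(t)=0$ in $\kappa$ are totally ordered by divisibility.

For $0<i<d$, the exponent of $\Phi_e$ in $\binom di_t$ is
$$\lfloor d/e\rfloor-\lfloor i/e\rfloor-\lfloor(d-i)/e\rfloor.$$
This is $1$ if $e=d$, and $0$ if $e\mid i$ or $e>d$. Consequently $\binom di_t/\Phi_d(t)$ is nonzero in $\kappa$ when $i=e_\kappa(d-1)$. So for $d\ge2$ we can choose $c_{d,i}\in R$ such that
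$$\beta_d:=\sum_{0<i<d}c_{d,i}\binom di_t\quad\text{generates } I_d .$$
Put $\beta_1=t-1$.

In the étale setting we make a specific choice. On each factor $R^{(h)}$, the number $e_\kappa(d-1)$ is independent of $\kappa$. There we take $c_{d,i}=1$ for $i=e_\kappa(d-1)$, and $c_{d,i}=0$ otherwise.

Give a variable $T_d$ weight $d$, and put
$$\rho_d=\beta_dT_d-\sum_{0<i<d}c_{d,i}T_iT_{d-i},\qquad Q_d=R[T_1,\dots,T_d]/(\rho_2,\dots,\rho_d).$$

**Lemma 9.** *The sequence $\rho_2,\dots,\rho_d,\rho_1$ is regular in $R[T_1,\dots,T_d]$. The map $Q_d\to\Gamma$ given by $T_i\mapsto x_i$ is an isomorphism in weights at most $d$.*

*Proof.* We show by induction on $d$ that:

* $\rho_2,\dots,\rho_d$ is a regular sequence;
* $Q_d$ is projective of rank one over $R$ in each weight;
* $T_{e_\kappa(d)}$ is a non-zero-divisor in $Q_d\otimes\kappa$ for every $\kappa$.

The case $d=1$ is clear. Let $d\ge2$, fix $\kappa$, and put $e=e_\kappa(d-1)$.

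Suppose $\Phi_d(t)\ne0$ in $\kappa$. Then $\rho_d$ is linear in $T_d$ with invertible leading coefficient. So it is a non-zero-divisor in $(Q_{d-1}\otimes\kappa)[T_d]$, and $Q_d\otimes\kappa=Q_{d-1}\otimes\kappa$.

Suppose $\Phi_d(t)=0$ in $\kappa$, so that $e\mid d$. The weight $d$ part of $Q_{d-1}$ maps into $I_dx_d$, and $y=\sum c_{d,i}T_iT_{d-i}$ maps to a generator of this free module. So $y\neq0$ in $Q_{d-1}\otimes\kappa$. The weight $d$ part of that ring is one-dimensional, so $\rho_d=-y$ is a nonzero multiple of $T_e^{d/e}$. It is therefore a non-zero-divisor. Moreover, $Q_d\otimes\kappa$ is a polynomial ring in $T_d$ over $(Q_{d-1}\otimes\kappa)/(y)$, so $T_d$ is a non-zero-divisor in it.

In both cases, multiplication by $\rho_d$ on $Q_{d-1}[T_d]$ is injective after tensoring with $\kappa$. As this holds for every $\kappa$, it is a split injection of finite projective $R$-modules in each weight. Counting ranks completes the induction.

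In each weight $n$, the map $Q_d\to\Gamma$ is a map of projective modules of rank one. It is surjective if $n\le d$. It is always injective, since $x_1^n$ is $x_n$ times a non-zero-divisor of $R$. Hence $\rho_1=(t-1)T_1$ is a non-zero-divisor in $Q_d$. ∎

We now apply Tate's theorem [T, Theorem 4]:

> Let $(T_i)$ and $(\rho_j)$ be finite regular sequences in a noetherian commutative ring $S$, with $\rho_j=\sum a_{ji}T_i$. Adjoin to $S/(\rho)$ exterior variables $\alpha_i$ of degree $1$ and divided power variables $\gamma_j$ of degree $2$, with $\partial\alpha_i=T_i$ and $\partial\gamma_j=\sum a_{ji}\alpha_i$. The result is a free resolution of $S/(T)$ over $S/(\rho)$.

By Lemma 9, letting $d\to\infty$, we obtain a free resolution of $R$ over $A$:
$$\mathcal F=A\langle\alpha_d,\gamma_d:d\ge1\rangle,\qquad\partial\alpha_d=x_d,\qquad\partial\gamma_d=\beta_d\alpha_d-\sum_{0<i<d}c_{d,i}x_i\alpha_{d-i}.$$
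Here $\alpha_d$ and $\gamma_d$ have weight $d$.

**Lemma 10.** *For $\sigma\in G_{\mathbb Q}$, put $u_d=\sigma(\beta_d)/\beta_d\in R^\times$. The action of $\sigma$ on $A$ extends to a semilinear chain automorphism of $\mathcal F$ by $\sigma\alpha_d=\alpha_d$ and $\sigma\gamma_d^{(m)}=u_d^m\gamma_d^{(m)}$.*

*Proof.* Since $\sigma$ fixes every $x_d$, it suffices to check that $\sigma(\partial\gamma_d)=u_d\,\partial\gamma_d$. This is clear for $d=1$.

For $d\ge2$, work on one factor $R^{(h)}$, where $\beta_d=\binom di_t$ for a single $i$. We need $u_dx_i=x_i$, that is, $u_d\equiv1\pmod{t^i-1}$. This can be checked at the characters of $\mathbb T/\mathbb T^i$ belonging to $R^{(h)}$. At a character of order $e\mid i$, formula (5.2) shows that $\beta_d$ and $\sigma(\beta_d)$ both take the nonzero value $\binom{\lfloor d/e\rfloor}{i/e}$. So $u_d$ takes the value $1$. ∎

In $\mathcal F\otimes_AR$ we have $\partial\alpha_d=0$ and $\partial\gamma_d^{(m)}=\beta_d\alpha_d\gamma_d^{(m-1)}$. Identify $\gamma_d^{(m)}$ with $\beta_d^m\in I_d^m$, and $\alpha_d\gamma_d^{(m-1)}$ with $\beta_d^{m-1}\in I_d^{m-1}$. By Lemma 10, this gives a Galois equivariant decomposition
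$$(R\otimes_A^{\mathbf L}R)_n\simeq\bigoplus_{\lambda\vdash n}K_\lambda,\qquad K_\lambda=\bigotimes_{j=1}^s\big[I_{d_j}^{m_j}\hookrightarrow I_{d_j}^{m_j-1}\big]. \tag{6.1}$$
The $j$-th factor lies in homological degrees $2m_j$ and $2m_j-1$.

## 7. Proofs of the main results

### Proof of Theorem 3

Work in the Betti setting. By Proposition 7 and (6.1), $C(\mathcal M_n)\simeq\bigoplus_\lambda K_\lambda[-2n]$. The complex $K_\lambda[-2n]$ is the Koszul cochain complex on $\Phi_{d_1},\dots,\Phi_{d_s}$, starting in degree $2(n-r)$. Since $\mathcal M_n(\mathbb C)$ has the homotopy type of a finite CW complex, $C(\mathcal M_n)\otimes_R^{\mathbf L}W$ computes its cohomology with coefficients in $W$. ∎

### Proof of Theorem 1

Proposition 7 and (6.1) give
$$H^i(\mathcal M_n,\mathcal L)\cong\bigoplus_{\lambda\vdash n}H_{2n-i}(K_\lambda)(-n) \tag{7.1}$$
in the Betti setting, and in the étale setting over $\mathbb Q$.

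By Lemma 6, the Galois action on the left factors through $\pi_1(\operatorname{Spec}\mathbb Z[1/\nu\ell])$. So does the action on the right, since it comes from the action on $\mathbb T$. As $G_{\mathbb Q}$ surjects onto this fundamental group, (7.1) is an isomorphism of its representations. By Lemma 6 again, (7.1) holds over every field in which $\nu\ell$ is invertible.

Choose $\nu$ as in Lemma 5. Then
$$H^i(\mathcal R_n,\Lambda)\cong\bigoplus_{\lambda\vdash n}H_{2n-1-i}(K_\lambda)(1-n). \tag{7.2}$$

It remains to compute the homology of $K_\lambda$. Put $d=d_1$, $m=m_1$ and $\bar R=R/I_d$. In the Betti setting, $\bar R=O_d$. In the étale setting, $\bar R=O_d\otimes\mathbb Z_\ell$ if the prime-to-$\ell$ part of $d$ divides $\nu$, and $\bar R=0$ otherwise. For $d\mid n$, the first case occurs exactly when $p\nmid d$. If $\bar R=0$ then $K_\lambda$ is acyclic, so assume $\bar R\ne0$.

*The first factor.* It is a resolution of $J=I_d^{m-1}/I_d^m$, placed in degree $2m-1$. The module $J$ is free of rank one over $\bar R$.

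In the étale setting, write $\gamma_\ell\in\mathbb Z_\ell(1)$ for the image of $\gamma\in\mathbb T$. The map $\gamma\mapsto\gamma\otimes\gamma_\ell$ defines an equivariant derivation $R\to\bar R(1)$. It sends $\Phi_d(t)$ to $t\Phi_d'(t)\otimes t_\ell$. Hence $I_d/I_d^2\cong\mathfrak D_d\otimes\mathbb Z_\ell(1)$, and
$$J(1-n)\cong\mathfrak D_d^{m-1}\otimes\mathbb Z_\ell(m-n).$$

If $s=1$, then $n=dm$, and this module appears in (7.2) in degree $i=2(n-m)$. These are the torsion-free terms of the theorem.

*The other factors.* For $e>d$, we claim that the ideal $\Phi_e(\zeta_d)O_d$ is $(\ell')$ if $e/d$ is a power of a prime $\ell'$, and is $(1)$ otherwise.

Indeed, if $\Phi_e(\zeta_d)$ lies in a prime above $\ell'$, then $\Phi_d$ and $\Phi_e$ have a common root in characteristic $\ell'$. This forces $e/d$ to be a power of $\ell'$. In that case, the polynomial $(t^e-1)/(t^{e/\ell'}-1)$ takes the value $\ell'$ at $\zeta_d$. Its cyclotomic factors other than $\Phi_e$ have indices with a different prime-to-$\ell'$ part, so their values are units at the primes above $\ell'$. This proves the claim.

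So for $j\geq2$, the $j$-th factor of $K_\lambda$ becomes, after tensoring with $\bar R$, the complex
$$[a_j^{m_j}\bar R\hookrightarrow a_j^{m_j-1}\bar R],$$
where the integer $a_j$ is $\ell'$ or $1$ as in the claim. Since $a_j$ is Galois invariant, there is an equivariant quasi-isomorphism
$$K_\lambda\simeq J\otimes_{\mathbb Z}\bigotimes_{j=2}^s\big[\mathbb Z\xrightarrow{a_j}\mathbb Z\big],$$
with lowest term in homological degree $2r-s$.

For $s\ge2$, this complex is acyclic unless all the $a_j$ equal a single prime $\ell$ that is not invertible in $\Lambda$. In that case $\lambda\in\mathcal P_\ell(n)$. The homology is then $(J/\ell)^{\oplus\binom{s-2}{h}}$ in degree $2r-2-h$, for $0\le h\le s-2$. By (7.2), it contributes in degree $i=2(n-r)+1+h$. These are the torsion terms of the theorem. ∎

### Proof of Corollary 2

(1) Tensor Theorem 1(a) with $\mathbb Q_\ell$. By the normal basis theorem, $\mathfrak D_d^{m-1}\otimes\mathbb Q=\mathbb Q(\zeta_d)$ is the regular representation of $(\mathbb Z/d)^\times$. The twist by $m-n$ multiplies geometric Frobenius by $q^{n-m}$.

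(2) The first assertion is immediate from Theorem 1. A partition in $\mathcal P_\ell(n)$ has size at least $\ell+1$. Conversely, if $n>\ell$, then $(\ell,1^{n-\ell})$ lies in $\mathcal P_\ell(n)$ and has $d_1=1$.

(3) Over $\mathbb C$, translation of $z$ gives a $\mu_n$-equivariant isomorphism $\mathcal R_n\cong X_n\times\mathbb A^1$. This proves the Betti statement.

In general, let $\tau:\mathcal M_n\to\mathbb A^1$ be the $z^{n-1}$-coefficient of $g$. By (2.1), $\tau(P_1P_2)=\tau(P_1)+\tau(P_2)$. So on each stratum $\mathbb A^n\times\mathbb G_m^r$, the function $\tau$ is a linear coordinate of $\mathbb A^n$.

Extensions of constant $\ell$-power torsion sheaves on $\mathbb A^1_{\bar k}$ are constant. Hence $R\tau_!\mathcal L_j$ has geometrically constant cohomology sheaves. With $\mathcal M_n^0=\tau^{-1}(0)$, we get
$$H^i_c(\mathcal M_n^0,\mathcal L_j)\cong H_c^{i+2}(\mathcal M_n,\mathcal L_j)(1).$$
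Both varieties are smooth, so duality gives $H^i(\mathcal M_n^0,\mathcal L)\cong H^i(\mathcal M_n,\mathcal L)$, compatibly with $\mathbb T$ and $G_k$. Now apply Lemma 5 to $\mathcal M_n^0$, whose fibre over $1$ is $X_n$. ∎
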